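# The automorphism groups of topological parallelisms of PG(3,ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löwen and Steinke proved that a regular topological parallelism of PG(3,ℝ) with a 2-dimensional automorphism group is at most 3-dimensional. We determine, for each d, exactly which groups are full automorphism groups of d-dimensional regular topological parallelisms. In particular, a suitable group of order 8 already forces d ≤ 3. On the other hand, a circle can act when d = 5, which answers a question of Betten and Riesinger. We then drop regularity: we determine all automorphism groups of topological parallelisms, and classify up to isomorphism the topological parallelisms whose group has dimension 2.

## 1. Introduction

A *spread* of PG(3,ℝ) is a set of lines partitioning the point set. A *parallelism* Π is a partition of the line set into spreads, called its *classes*. It is *topological* if the parallel to a line L through a point p depends continuously on (p,L). Equivalently, parallelity is a closed relation [5, §2]. The group Aut Π ≤ PGL(4,ℝ) consists of the collineations preserving Π; dualities are not counted.

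A parallelism is *regular* if all its classes are regular spreads. Under the Klein correspondence, each class is then polar to a line of PG(5,ℝ) missing the Klein quadric. The projective dimension of the span of these lines is the *dimension* dim Π. It lies in {2,3,4,5}, and it equals 2 exactly for Clifford parallelism (see [8, §1]). The automorphism group of Clifford parallelism is

$$K=\mathrm{PSO}(4)=\mathrm{SO}(3)\times \mathrm{SO}(3).$$

### Previous results

Let Π be topological. The following are the strongest earlier results known to me.

- **(F1)** Aut Π is compact, hence conjugate to a subgroup of PO(4) (Löwen [5], extending joint work with Betten).
- **(F2)** The parallelisms with dim Aut Π ≥ 3 are classified, and the regular ones among them are Clifford (Löwen [7, Theorem 3.1, Corollary 3.2]).
- **(F3)** The diagonal of K is the full automorphism group of some non-Clifford parallelisms (Betten and Riesinger [1]; Löwen [6, Theorem 5.8]).
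- Every 3-dimensional regular parallelism admits a circle group [3]. There are regular examples of dimensions 3 and 4 with a 1-dimensional group, and of dimensions 4 and 5 with a finite group [2].
- If Π is regular and dim Aut Π = 2, then dim Π ≤ 3. This is the main theorem of Löwen and Steinke [8], who also describe these parallelisms by generalized line stars.

Betten and Riesinger [2] asked whether a circle can act on a 5-dimensional regular parallelism. The paper [8] leaves this open, and it does not treat non-regular parallelisms with a 2-dimensional group.

### New results

Let d ∈ {3,4,5}, and regard $\mathbb R^{d-2}$ as a coordinate subspace of ℝ³. Let G be a proper closed subgroup of SO(3). Let ρ: G → O(d−2) be a continuous homomorphism, with values in SO(3) if d = 5. Put

$$\Gamma_d(G,\rho)=\{(A,B)\in \mathrm{SO}(3)\times G:\ Ax=\rho(B)x\ \text{ for all }x\in\mathbb R^{d-2}\}\le K .$$

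For d = 4 and d = 5 this group is isomorphic to G. For d = 3 it has a normal circle subgroup with quotient G.

**Theorem 1.** *Let d ∈ {3,4,5}. A subgroup of PGL(4,ℝ) is the full automorphism group of a d-dimensional regular topological parallelism if and only if it is conjugate to some $\Gamma_d(G,\rho)$. Each of these groups occurs for continuum many pairwise non-isomorphic such parallelisms.*

**Corollary.** *Let d be 4 or 5.*

*(a) Up to isomorphism, the automorphism groups of d-dimensional regular topological parallelisms are exactly the finite cyclic groups, the finite dihedral groups, A₄, S₄, A₅, SO(2) and O(2). In particular, a regular topological parallelism admitting ℤ₂³, ℤ₂×ℤ₄, Q₈ or ℤ₃² is at most 3-dimensional.*

*(b) Let k, l be coprime integers, and let $R_\alpha$ denote rotation through α about a fixed axis. The circle $\{(R_{k\alpha},R_{l\alpha})\}\le K$ acts on some d-dimensional regular topological parallelism if and only if |k| = 1 or |l| = 1.*

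Part (a) contains the main theorem of [8]. Part (b) answers the question of Betten and Riesinger affirmatively; Example 4.2 gives an explicit formula.

**Theorem 2.** *A subgroup of PGL(4,ℝ) is the full automorphism group of a non-Clifford topological parallelism if and only if it is conjugate to a closed subgroup of K containing neither SO(3)×1 nor 1×SO(3).*

The exclusion of the two factors is due to Löwen [7]. The main new point is that all remaining closed subgroups of K occur.

Finally, **Theorem 3**, stated in Section 6, classifies all topological parallelisms with a 2-dimensional group, regular or not. It also determines their isomorphisms and full automorphism groups.

Our basic tool is the description of great circle fibrations by distance-decreasing maps, due to Gluck and Warner [4]. The coordinates S²×S² on oriented lines were applied to parallelisms in [6, 7].

## 2. Parallelisms as families of contractions

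Let S be the unit sphere in ℝ³, with spherical distance dist, and let e = (0,0,1). Let SO(2) = {R_α} be the group of rotations about e. Put s = diag(−1,1,−1) and O(2) = SO(2) ∪ s·SO(2). Every infinite proper closed subgroup of SO(3) is conjugate to SO(2) or O(2). We parametrize a meridian by

$$p(\theta)=(\cos\theta,0,\sin\theta).$$

### The Klein correspondence

We use the following classical facts. Unit quaternions identify the point set of PG(3,ℝ) with SO(3). The lines become the sets

$$[x,y]=\{R\in \mathrm{SO}(3):Rx=y\},\qquad x,y\in S,$$

and the only coincidences are [x,y] = [−x,−y]. The Klein correspondence sends [x,y] to the point spanned by (x,y) in ℝ⁶ = ℝ³⊕ℝ³, with the bilinear form

$$\langle (x,y),(x',y')\rangle=x\cdot x'-y\cdot y' .$$

Two lines meet if and only if their vectors are orthogonal.

A collineation κ acts on lines through a linear map $\tilde\kappa$ of ℝ⁶ that multiplies the form by ±1. This map is unique up to sign. Every element of the identity component of O(3,3) arises in this way.

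The element (A,B) ∈ K acts by [x,y] ↦ [Ax,By]. We have PO(4) = K ∪ Kι, where ι[x,y] = [y,x]. A pair (A,B) ∈ O(3)×O(3) comes from a collineation exactly when det A = det B, and that collineation lies in K.

The regular spreads correspond bijectively to the definite 2-dimensional subspaces h of ℝ⁶ (see [8, §§1–2]). The spread belonging to h is {[x,y] : (x,y) ⊥ h}, and we call h its *polar plane*. The standard Clifford parallelism Π₀ consists of the regular spreads whose polar planes lie in Y = 0⊕ℝ³.

### Spreads

Call f: S → S a *contraction* if dist(f(x),f(x′)) < dist(x,x′) whenever x ≠ x′. By compactness, a contraction has exactly one fixed point. Put

$$\Sigma_f=\{[x,f(x)]:x\in S\},\qquad f^*(x)=-f(-x).$$

The preimage of $\Sigma_f$ in S×S is the union of the graphs of f and $f^*$. These graphs are disjoint, because dist(f(x),f(−x)) < π. Thus $\Sigma_f$ determines the pair $\{f,f^*\}$.

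**Lemma 2.1** (Gluck–Warner [4]). *The compact spreads are exactly the sets $\Sigma_f$ (first type) and $\iota\Sigma_f$ (second type), where f is a contraction. No spread has both types. A collineation κ preserves types if $\tilde\kappa$ preserves the form, and exchanges them otherwise.*

*Proof.* Let f be a contraction and R ∈ SO(3). The contraction R⁻¹f has exactly one fixed point, so R lies on exactly one line of $\Sigma_f$. Hence $\Sigma_f$ is a spread.

Conversely, a compact spread is homeomorphic to the 2-sphere [9, 64.4]. Its preimage in S×S therefore consists of two disjoint spheres Λ and −Λ. The function ⟨m,m′⟩ has no zero on the connected space of pairs of distinct points of Λ, so it has constant sign.

If the sign is negative, then dist(y,y′) < dist(x,x′) for distinct (x,y), (x′,y′) ∈ Λ. The first projection Λ → S is then injective, hence bijective by invariance of domain. So Λ is the graph of a contraction. A positive sign gives the second type. The type is determined by this sign, which proves the remaining assertions. ∎

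**Lemma 2.2.** *Let c ∈ S, and let C: ℝ³ → c^⊥ be linear with operator norm less than 1. Then*

$$f(x)=Cx+\sqrt{1-|Cx|^2}\;c \tag{1}$$

*is a contraction, and $\Sigma_f$ is the regular spread with polar plane*

$$h=\{(C^{T}w,w):w\perp c\}. \tag{2}$$

*Every contraction f for which $\Sigma_f$ is regular has the form (1).*

*Proof.* The planes (2) are exactly the negative definite planes. A vector (x,y) is orthogonal to (2) if and only if y − Cx ∈ ℝc. So the preimage of the corresponding spread consists of the graphs of f and $f^*$, where $f^*$ is given by (1) with −c in place of c.

For a unit vector x ∈ ker C, the graph of f contains (x,c) and (−x,c), whose product is −2. Hence the spread has the first type and f is a contraction. By symmetry, positive definite planes give spreads of the second type. ∎

### Parallelisms

Two spreads $\Sigma_f$ and $\iota\Sigma_g$ always share the line [x,f(x)], where x is the fixed point of g∘f. Hence all classes of a topological parallelism have the same type, which we call the type of the parallelism. In particular, no element of Kι is an automorphism.

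By (F1), and after applying ι if necessary, every topological parallelism is therefore isomorphic to one of the first type with Aut Π ≤ K. We call this *standard position*.

**Lemma 2.3.** *The rule $\Pi=\{\Sigma_f:f\in\mathcal C\}$ is a bijection between the topological parallelisms of the first type and the sets $\mathcal C$ of contractions such that*

1. *$\mathcal C$ is closed under $f\mapsto f^*$;*
2. *for every x ∈ S, the evaluation map $\mathcal C\to S$, f ↦ f(x), is bijective;*
3. *$\mathcal C$ is compact in the uniform topology.*

*Proof.* Given condition 1, condition 2 says that each line lies in exactly one of the spreads $\Sigma_f$. If $\mathcal C$ is compact, the parallelity relation is a continuous image of $\mathcal C\times S\times S$, so it is closed.

Conversely, suppose that the relation is closed, and let $f_n\in\mathcal C$ converge uniformly to f. All lines [x,f(x)] are mutually parallel. The graph of f is connected, so it is one of the two graphs belonging to a class. Thus $f\in\mathcal C$, and $\mathcal C$ is compact by the Arzelà–Ascoli theorem. ∎

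The map (x,f) ↦ (x,f(x)) is a homeomorphism $S\times\mathcal C\to S\times S$. So Π, as a quotient of the line space, is homeomorphic to $\mathcal C/(f\sim f^*)$. Isomorphisms of parallelisms induce homeomorphisms of these quotients.

An element (A,B) ∈ K acts on contractions by f ↦ B∘f∘A⁻¹. The following observation is close to an argument in the proof of [7, Theorem 3.1].

**Lemma 2.4.** *Let Π be a topological parallelism of the first type. If (A,I) ∈ Aut Π, then f∘A = f for all $f\in\mathcal C$.*

*Proof.* Both maps belong to $\mathcal C$, and they agree at a fixed point of A. ∎

For a closed subgroup Γ ≤ K we shall always write

$$G=\mathrm{pr}_2\,\Gamma,\qquad N=\{A:(A,I)\in\Gamma\}.$$

## 3. Necessity in Theorems 1 and 2

Let Π be in standard position, and put Γ = Aut Π.

**Theorem 2.** If Γ contains SO(3)×1, then every $f\in\mathcal C$ is constant by Lemma 2.4. Hence Π = Π₀.

Suppose that Γ contains 1×SO(3), and let $f\in\mathcal C$. For every rotation B fixing f(e), the maps B∘f and f lie in $\mathcal C$ and agree at e, so they are equal. Thus f takes its values in {±f(e)} and is constant. Again Π = Π₀. ∎

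**Theorem 1.** Let Π be regular of dimension d ≥ 3. By (F2), G ≠ SO(3).

Let U ≤ ℝ⁶ be the span of the polar planes of the classes. It is Γ-invariant, dim U = d+1, and dim U^⊥ = 5−d. Let U₁ be the projection of U to the first summand ℝ³. Then dim U₁ ≥ d−2.

*N fixes U₁ pointwise.* Let A ∈ N, and write $f\in\mathcal C$ in the form (1). Projecting the equation f∘A = f to c^⊥ gives CA = C. So A fixes the image of $C^T$ pointwise. By (2), these images span U₁.

*U^⊥ is positive definite.* A nonzero null vector in U^⊥ would give a line belonging to all classes, which is impossible. Suppose that v ∈ U^⊥ is negative. Since v^⊥ has signature (3,2), it contains a null vector m ≠ 0. The line represented by m lies in some class, with polar plane h. Now h^⊥ has signature (3,1) and contains both v and m. But in signature (3,1), every nonzero vector orthogonal to a negative vector is positive. This is a contradiction.

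*The case d = 5.* Here N = 1, so Γ → G is an isomorphism of compact groups. Hence Γ = Γ₅(G,ρ) for some ρ.

*The case d = 4.* Again N = 1, since dim U₁ ≥ 2. The space U^⊥ is spanned by a vector (u,v) with u ≠ 0. So pr₁Γ preserves ℝu and the plane u^⊥. After conjugation in K this plane is ℝ², and Γ = Γ₄(G,ρ) for some ρ.

*The case d = 3.* As in [3], consider the circle Δ of isometries of ℝ⁶ that rotate U^⊥ and fix U pointwise. It is induced by collineations and fixes every polar plane. Being connected, it is contained in Γ, viewed as a linear group.

A nontrivial element (A,B) ∈ Δ has the 4-dimensional fixed space U, so A = I or B = I. Since U^⊥ is positive definite, B = I. After conjugation in K we thus have U = ℝ¹⊕ℝ³, and N contains all rotations about ℝ¹. It contains nothing else, because it fixes U₁ = ℝ¹ pointwise.

The homomorphism Γ → O(1), $(A,B)\mapsto A|_{\mathbb R^1}$, therefore factors through a continuous ρ: G → O(1). Thus Γ ≤ Γ₃(G,ρ). The two groups have the same kernel and image under pr₂, so they are equal. ∎

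## 4. Deforming Clifford parallelism

A *field* is a smooth map V: S×S → ℝ³ such that

$$V(x,c)\perp c,\qquad V(-x,-c)=-V(x,c),\qquad \int_S V(x,c)\,dx=0 .$$

The linear group $\hat K=K\cup(-K)\le \mathrm O(3)\times \mathrm O(3)$ acts on fields by

$$((A,B)V)(x,c)=B\,V(A^{-1}x,B^{-1}c).$$

The second condition on V says that it is fixed by (−I,−I). For small ε > 0, define

$$f_c(x)=\varepsilon V(x,c)+\sqrt{1-\varepsilon^2|V(x,c)|^2}\;c. \tag{3}$$

**Lemma 4.1.** *Let V be a field, and let ε, ε′ > 0 be sufficiently small.*

*(a) The spreads $\Sigma_{f_c}$, c ∈ S, form a topological parallelism Π(εV) of the first type. It is regular if V is linear in x.*

*(b) The integral $\int_S f_c(x)\,dx$ is a positive multiple of c.*

*(c) An element k ∈ K maps Π(εV) to Π(ε′V) if and only if ε·kV = ε′V.*

*Proof.* (a) The map $(x,c)\mapsto f_c(x)-c$ tends to zero in C¹ as ε → 0. For small ε it is therefore ½-Lipschitz in each variable, with respect to Euclidean distance. This gives

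$$|f_c(x)-f_c(x')|\le\tfrac12|x-x'|,\qquad |f_c(x)-f_{c'}(x)|\ge\tfrac12|c-c'| .$$

So each $f_c$ is a contraction. For each x, the map $c\mapsto f_c(x)$ is injective, hence bijective by invariance of domain. Also $f_c^*=f_{-c}$, and the family is compact. Now apply Lemmas 2.3 and 2.2.

(b) This follows from the third condition on V.

(c) Let k = (A,B), and let $f'_c$ denote the maps belonging to ε′. By (b), the only one of them that can equal $B f_c A^{-1}$ is $f'_{Bc}$. By (3), these two maps are equal if and only if εBV(A⁻¹x,c) = ε′V(x,Bc) for all x. ∎

**Example 4.2: a 5-dimensional regular parallelism with a circle action.** For c ∈ S write z = c·e, and put

$$a=\tfrac14(x_1z+x_2z^3+x_3z^5),\qquad f_c(x)=a\,(e\times c)+\sqrt{1-a^2(1-z^2)}\;c .$$

Each $f_c$ has the form (1) with ‖C‖ ≤ √3/4, and $f_c^*=f_{-c}$.

Fix x, and put q(z) = a²(1−z²). The map $c\mapsto f_c(x)$ commutes with SO(2), and it sends height z to height $z\sqrt{1-q}$. By Cauchy–Schwarz,

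$$q\le \tfrac3{16},\qquad zq'\le 2|a|\,|z\,\partial_z a|\le \tfrac{2\sqrt{105}}{16}<\tfrac{26}{16}\le 2(1-q).$$

Hence $z\sqrt{1-q}$ has positive derivative, and $c\mapsto f_c(x)$ is bijective. By Lemmas 2.2 and 2.3, we obtain a regular topological parallelism invariant under 1×SO(2).

Its polar planes consist of the vectors

$$\Big(\tfrac14\,\big(w\cdot(e\times c)\big)\,(z,z^3,z^5),\ w\Big),\qquad w\perp c .$$

Taking w tangent to meridians shows that their span contains Y. The vectors (z,z³,z⁵) with |z| < 1 span ℝ³. So the span is ℝ⁶, and the parallelism has dimension 5.

## 5. Realizing the groups

We let O(3) act on functions on S by Aφ = φ∘A⁻¹. This action preserves the L² inner product.

**Proposition 5.1.** *Let Γ ≤ K be closed, with G ≠ SO(3). Let E ≠ 0 be a finite-dimensional space of smooth real functions on S with integral zero. Suppose that E is invariant under −I and pr₁Γ, and that*

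$$N=\{A\in \mathrm{SO}(3):A\varphi=\varphi\ \text{ for all }\varphi\in E\}. \tag{4}$$

*Then there is a field V with the following properties.*

*(i) The functions x ↦ V(x,c)·w, for c ∈ S and w ⊥ c, span E.*

*(ii) V(·,c) = 0 for all c in a nonempty open set.*

*(iii) For small ε > 0, the parallelisms Π(εV) are pairwise non-isomorphic and have full automorphism group Γ.*

*Proof.* Put $\hat\Gamma=\Gamma\cup(-\Gamma)$ and $\hat G=G\cup(-G)$. The kernel N×{I} of $\hat\Gamma\to\hat G$ acts trivially on E. So the rule π(B)φ = Aφ, for $(A,B)\in\hat\Gamma$, defines a continuous orthogonal representation π of $\hat G$ on E.

We shall specify $V_c=V(\cdot,c)$ as an element of E⊗c^⊥. Invariance of V under $\hat\Gamma$ means

$$V_{Bc}=(\pi(B)\otimes B)\,V_c\qquad(B\in\hat G). \tag{5}$$

Any smooth family of this kind is a field, since $(-I,-I)\in\hat\Gamma$.

**Step 1: construction.** For a small δ > 0, let

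$$\beta(t)=\exp\big(-t^2/(\delta^2-t^2)\big)\ \text{ for }|t|<\delta,\qquad \beta(t)=0\ \text{ otherwise}.$$

*Suppose that G is finite.* Around a point with trivial $\hat G$-stabilizer, choose an open disc D ⊂ S so small that dist(D,BD) > diam D for all B ≠ I in $\hat G$. Choose distinct points $c_1,\dots,c_m\in D$ spanning ℝ³, and unit vectors $\varphi_1,\dots,\varphi_m$ spanning E, with repetitions allowed. Let u be a smooth unit tangent vector field on D.

Take δ so small that the closed δ-discs about the $c_j$ are disjoint and lie in D. Put

$$V_c=\sum_{j=1}^m j\,\beta(\operatorname{dist}(c,c_j))\;\varphi_j\otimes u(c)\qquad(c\in D).$$

Extend this by (5) to $\hat GD$, and by zero elsewhere.

*Suppose that G is infinite.* After conjugation in 1×SO(3), we may assume that G is SO(2) or O(2). Let r = −s = diag(1,−1,1). For 0 < θ < π/2, the stabilizer of p(θ) in $\hat G$ is trivial if G = SO(2), and is {I,r} if G = O(2).

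The tangent plane at p(θ) has the orthonormal basis u⁺(θ) = p′(θ), u⁻(θ) = (0,1,0), and $ru^\pm=\pm u^\pm$. Choose a list of pairs $(\varphi_j,u_j)$, 1 ≤ j ≤ m, as follows.

- If G = SO(2), take an orthonormal basis of E. List each basis vector twice, once with u⁺ and once with u⁻.
- If G = O(2), take an orthonormal eigenbasis of the involution π(r). Pair each vector of eigenvalue ±1 with $u^\pm$.

Choose $\theta_j$ and δ so that the intervals $[\theta_j-\delta,\theta_j+\delta]$ are disjoint and lie in (0,π/2). Put $c_j=p(\theta_j)$ and

$$V_{p(\theta)}=\sum_{j=1}^m j\,\beta(\theta-\theta_j)\;\varphi_j\otimes u_j(\theta)\qquad(0<\theta<\pi/2).$$

This tensor is fixed by the stabilizer of p(θ). So (5) extends the definition to a smooth field, which vanishes for c near the poles and near the equator.

In both cases V is $\hat\Gamma$-invariant and satisfies (i) and (ii). The orbits $O_j=\hat Gc_j$ have disjoint closed δ-neighbourhoods, and

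$$\|V_c\|=\sum_{j=1}^m j\,\beta(\operatorname{dist}(c,O_j)). \tag{6}$$

**Step 2: the stabilizer of V in $\hat K$ is $\hat\Gamma$.** Let $(A,B)\in\hat K$ fix V, so that $V_{Bc}=(A\otimes B)V_c$ for all c. Then B preserves the function (6). The local maxima of this function with value j are exactly the points of $O_j$. Hence $BO_j=O_j$ for all j. Multiplying by an element of $\hat\Gamma$, we may assume that Bc₁ = c₁.

If G is finite, then $Bc_j$ is a point of $O_j$ at distance at most diam D from c₁. By the choice of D, it equals $c_j$. The $c_j$ span ℝ³, so B = I.

If G is infinite, then B preserves the pair of circles O₁ and fixes c₁. Hence Be = e and B ∈ {I,r}. For G = O(2), multiplying by another element of $\hat\Gamma$ gives B = I. For G = SO(2), suppose that B = r. Evaluating at the two points $c_j$ belonging to a basis vector φ gives both Aφ = φ and Aφ = −φ, which is impossible.

Thus we may assume B = I in all cases, and then det A = 1. Evaluating at $c_j$ gives $A\varphi_j=\varphi_j$ for every j. So A ∈ N by (4), as required.

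**Step 3: every isomorphism κ: Π(εV) → Π(ε′V) lies in K.** Both parallelisms have the first type, so $\tilde\kappa$ preserves the form. Thus $\tilde\kappa Y$ is negative definite, and

$$\tilde\kappa Y=\{(M^Tw,w):w\in\mathbb R^3\}$$

for some 3×3 matrix M. We show that M = 0.

By (ii), a nonempty open set of classes of Π(εV) consists of regular spreads with polar planes in Y. Apply κ, and write $f'_c$ for the maps (3) belonging to ε′. We obtain a nonempty open set Ω ⊂ S such that, for c ∈ Ω, the spread $\Sigma_{f'_c}$ is regular with polar plane in $\tilde\kappa Y$.

Write such an $f'_c$ in the form (1). By Lemma 4.1(b), the unit vector appearing in (1) is c itself. By (2), $C^T$ and $M^T$ agree on c^⊥. Therefore

$$\varepsilon'V(x,c)=Mx-(Mx\cdot c)\,c\qquad(x\in S,\ c\in\Omega). \tag{7}$$

In particular, $\|V_c\|^2$ agrees on Ω with a polynomial in c.

Suppose that $V_c\ne0$ for some c ∈ Ω. Then $\operatorname{dist}(c,O_j)<\delta$ for some j. Choose a unit-speed great circle arc g(t), |t| < δ, passing through c and satisfying $\operatorname{dist}(g(t),O_j)=|t|$. By (6), β² agrees with a trigonometric polynomial on an open subinterval of (−δ,δ). By analyticity, they agree on all of (−δ,δ). This is impossible, because β² is nonzero and vanishes to infinite order at δ.

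So $V_c=0$ on Ω. By (7), the image of M lies in ℝc for every c ∈ Ω, and hence M = 0. Thus $\tilde\kappa$ preserves Y and Y^⊥, which gives κ ∈ K.

**Step 4: conclusion.** For κ as in Step 3, Lemma 4.1(c) gives ε·κV = ε′V. Comparing the maxima of (6) gives ε = ε′. Then κ ∈ Γ by Step 2. Conversely, Γ preserves Π(εV) by Lemma 4.1(c). This proves (iii). ∎

### Sufficiency in Theorem 1

Let $\Gamma=\Gamma_d(G,\rho)$. Its second projection is G, and N consists of all rotations fixing $\mathbb R^{d-2}$ pointwise. So Proposition 5.1 applies to

$$E=\{x\mapsto u\cdot x:\ u\in\mathbb R^{d-2}\}.$$

The resulting field is linear in x, so Π(εV) is regular. By (ii), the span U of its polar planes contains Y. By (i) and (2), the first projection of U is $\mathbb R^{d-2}$. Hence $U=\mathbb R^{d-2}\oplus\mathbb R^3$ and dim Π(εV) = d. Property (iii) completes the proof. ∎

### Proof of the Corollary

For d ≥ 4 we have $\Gamma_d(G,\rho)\cong G$, and the trivial ρ is always allowed. So (a) follows from the list of closed subgroups of SO(3).

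A circle in $\Gamma_d(G,\rho)$ is conjugate to $\{(R_{n\alpha},R_\alpha)\}$ for some integer n. Every n occurs, for both d = 4 and d = 5, with G = SO(2). The unordered pair {|k|,|l|} records the weights of the circle on ℝ⁶, so it is invariant under conjugation in PGL(4,ℝ). It also determines the circle up to conjugation in PO(4). This proves (b). ∎

### Sufficiency in Theorem 2

Let Γ ≤ K be closed and contain neither factor. In particular, N ≠ SO(3).

*Suppose that G = SO(3).* The group Γ defines a continuous surjective homomorphism G → (pr₁Γ)/N. It is nontrivial, since otherwise Γ = N×SO(3). As SO(3) is simple, it is an isomorphism. This forces pr₁Γ = SO(3) and N = 1. So Γ is the graph of an automorphism of SO(3), and hence is conjugate to the diagonal. This group occurs by (F3).

*Suppose that G ≠ SO(3).* Let $E_n$ be the space of N-invariant polynomial functions on S of degree at most n with integral zero. It is invariant under −I and pr₁Γ, since these normalize N. The pointwise stabilizers of the $E_n$ in SO(3) form a descending chain of compact Lie groups containing N. The chain is eventually constant, say equal to N′.

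Invariant polynomials separate the orbits of a compact group. So every A ∈ N′ preserves every N-orbit on S. We claim that A ∈ N.

- If N is finite, S is covered by the finitely many sets {x : Ax = A′x}, with A′ ∈ N. A nontrivial rotation fixes only two points of S, so A equals some A′.
- If N is infinite, it is the full stabilizer in SO(3) of one of its orbits, namely a point or an antipodal pair.

Thus N′ = N, and (4) holds for $E=E_n$ with n large. This space is nonzero because N ≠ SO(3). Proposition 5.1 gives a topological parallelism with full group Γ. It is not Clifford, since dim Γ < 6. ∎

## 6. All parallelisms with a 2-dimensional group

Let T = SO(2)×SO(2) ≤ K, and let lat x ∈ [−π/2,π/2] denote the latitude of x ∈ S.

An *admissible path* is a family $\gamma=(\gamma_t)_{0\le t\le\pi/2}$ of homeomorphisms of S, each commuting with SO(2), such that

- **(P1)** γ₀ is the identity;
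- **(P2)** $\operatorname{dist}(\gamma_t(c),\gamma_{t'}(c))<|t-t'|$ for all c ∈ S and all t ≠ t′;
- **(P3)** $\gamma_{\pi/2}$ maps the equator to itself.

Extend γ to negative parameters by $\gamma_{-t}(c)=-\gamma_t(-c)$, and put

$$f_c(x)=\gamma_{\operatorname{lat}x}(c),\qquad \Pi_\gamma=\{\Sigma_{f_c}:c\in S\}. \tag{8}$$

The four-group W = {±I, ±s} acts on admissible paths by conjugation. Let η: O(2)×O(2) → W be the homomorphism with kernel T given by η(s,I) = −I and η(I,s) = s.

**Theorem 3.**

*(a) Up to isomorphism, the topological parallelisms with a 2-dimensional automorphism group are exactly the $\Pi_\gamma$ with γ admissible and nonconstant.*

*(b) Two of these, $\Pi_\gamma$ and $\Pi_{\gamma'}$, are isomorphic if and only if γ and γ′ are conjugate under W.*

*(c) For such γ, the group $\operatorname{Aut}\Pi_\gamma$ is the preimage under η of the stabilizer of γ in W.*

*(d) $\Pi_\gamma$ is regular if and only if for each c there is a vector b(c) ⊥ c with |b(c)| < 1 such that*

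$$\gamma_t(c)=\sin t\;b(c)+\sqrt{1-|b(c)|^2\sin^2t}\;c\qquad(|t|\le\pi/2).$$

*Proof.* **Step 1: T-invariant parallelisms.** We show that (8) is a bijection from the paths satisfying (P1) and (P2) onto the T-invariant topological parallelisms of the first type.

Let Π be such a parallelism. By Lemma 2.4, each $f\in\mathcal C$ depends only on latitude. Let $f_c$ be the unique member of $\mathcal C$ with value c on the equator, and put $\gamma_t(c)=f_c(p(t))$ for |t| ≤ π/2.

By Lemma 2.3, all evaluation maps $\mathcal C\to S$ are homeomorphisms, so each $\gamma_t$ is a homeomorphism. Property (P1) is clear, and (P2) holds because $f_c$ is a contraction. Comparing values on the equator gives

$$R_\alpha\circ f_c=f_{R_\alpha c},\qquad f_c^*=f_{-c}. \tag{9}$$

So $\gamma_t$ commutes with SO(2), and $\gamma_{-t}(c)=-\gamma_t(-c)$. Thus $\Pi=\Pi_\gamma$, and Π determines γ.

Conversely, let γ satisfy (P1) and (P2). By the triangle inequality, (P2) extends to all parameters in [−π/2,π/2]. Since |lat x − lat x′| ≤ dist(x,x′), each $f_c$ is a contraction. The value $\gamma_t(c)$ is continuous in c and uniformly Lipschitz in t, hence jointly continuous. So the family $\{f_c\}$ is compact. Its evaluation maps are bijective, and it satisfies (9). By Lemma 2.3, $\Pi_\gamma$ is a T-invariant topological parallelism.

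**Step 2: the normalization (P3).** The lines of the form [e,y] in the class $\Sigma_{f_c}$ are the two with $y=\gamma_{\pi/2}(\pm c)$. Exchanging these two values of y in each class defines an involution of S. It is conjugate to −I by $\gamma_{\pi/2}$. Hence it preserves exactly one circle of latitude, namely

$$Z(\Pi_\gamma)=\gamma_{\pi/2}(\text{equator}).$$

For λ ∈ ℝ, let $\tau_\lambda$ be the collineation induced by the isometry

$$(x_3,y_3)\mapsto(x_3\cosh\lambda+y_3\sinh\lambda,\ x_3\sinh\lambda+y_3\cosh\lambda)$$

of ℝ⁶, with the other four coordinates fixed. It commutes with T and preserves types. It maps [e,y] to [e,y′], where

$$y_3'=\frac{y_3+\tanh\lambda}{1+y_3\tanh\lambda}.$$

For Π as in Step 1, the map y ↦ y′ carries Z(Π) to $Z(\tau_\lambda\Pi)$. So there is *exactly one* λ for which the path of $\tau_\lambda\Pi$ satisfies (P3).

**Step 3: proof of (a).** The constant path gives Π₀. Conversely, suppose that γ is admissible and $\Pi_\gamma$ is Clifford. Its polar planes are then all the planes in a T-invariant negative definite 3-space $\{(M^Tw,w)\}$. Invariance under T forces $M=\mu\,ee^T$, and |μ| < 1. Hence $\Pi_\gamma=\tau_\lambda\Pi_0$ with tanh λ = μ. By Step 2, λ = 0, so γ is constant.

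Now let γ be admissible and nonconstant. By Theorem 2, $\operatorname{Aut}\Pi_\gamma$ is conjugate to a closed subgroup of K containing neither factor. A subalgebra of so(3)⊕so(3) that properly contains the Lie algebra of a maximal torus contains a root plane, and hence a factor. So the identity component of $\operatorname{Aut}\Pi_\gamma$ is T.

Conversely, let dim Aut Π = 2, with Π in standard position. The identity component of Aut Π is a 2-torus, so it is conjugate in K to T. By Steps 1 and 2, Π is isomorphic to $\Pi_\gamma$ for an admissible γ. This path is nonconstant because Π is not Clifford.

**Step 4: proof of (b) and (c).** The element (s,I) sends $f_c$ to $f_c\circ s$, so it replaces $\gamma_t$ by $\gamma_{-t}=(-I)\gamma_t(-I)$. The element (I,s) sends $f_c$ to $s\circ f_c$, so it replaces $\gamma_t$ by $s\gamma_ts^{-1}$. Thus k ∈ O(2)×O(2) acts on paths as conjugation by η(k), and it preserves (P3).

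It remains to show that every isomorphism $\kappa:\Pi_\gamma\to\Pi_{\gamma'}$ lies in O(2)×O(2). By Lemma 2.1, $\tilde\kappa$ preserves the form, and by Step 3 it normalizes T. So it preserves the T-fixed plane spanned by (e,0) and (0,e). It also permutes the other two isotypic components, e^⊥⊕0 and 0⊕e^⊥. The form has opposite signs on these, so each is preserved.

Every element of O(1,1) is a diagonal sign matrix times a hyperbolic rotation. It follows that $\kappa=k\tau_\lambda$ with k ∈ O(2)×O(2) ≤ K. Then $\tau_\lambda\Pi_\gamma=k^{-1}\Pi_{\gamma'}$ satisfies (P3), so λ = 0 by Step 2.

**Step 5: proof of (d).** A map of the form (1) depends only on latitude if and only if Cx = x₃b for some vector b. Its value on the equator is then the unit vector c appearing in (1). Since x₃ = sin(lat x), the assertion follows from Lemma 2.2. ∎

**Example.** The path $\gamma_t=R_{t/2}$ is admissible. By (c), $\operatorname{Aut}\Pi_\gamma=\mathrm O(2)\times\mathrm{SO}(2)$. This parallelism is not regular: the curves $t\mapsto\gamma_t(c)$ run along circles of latitude, whereas the curves in (d) lie on great circles. So the class described by Theorem 3 is strictly larger than the class of regular parallelisms with a 2-dimensional group studied in [8].

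## References

1. D. Betten, R. Riesinger, *Parallelisms of PG(3,ℝ) composed of non-regular spreads*, Aequationes Math. 81 (2011), 227–250.
2. D. Betten, R. Riesinger, *Automorphisms of some topological regular parallelisms of PG(3,ℝ)*, Results Math. 66 (2014), 291–326.
3. D. Betten, R. Riesinger, *Regular 3-dimensional parallelisms of PG(3,ℝ)*, Bull. Belg. Math. Soc. Simon Stevin 22 (2015).
4. H. Gluck, F. W. Warner, *Great circle fibrations of the three-sphere*, Duke Math. J. 50 (1983), 107–132.
5. R. Löwen, *Compactness of the automorphism group of a topological parallelism on real projective 3-space: The disconnected case*, Bull. Belg. Math. Soc. Simon Stevin 25 (2018), 629–640.
6. R. Löwen, *Rotational spreads and rotational parallelisms and oriented parallelisms of PG(3,ℝ)*, arXiv:1804.07615.
7. R. Löwen, *Parallelisms of PG(3,ℝ) admitting a 3-dimensional group*, arXiv:1806.03862.
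8. R. Löwen, G. F. Steinke, *Regular parallelisms on PG(3,ℝ) admitting a 2-torus action*, arXiv:2101.06095.
9. H. Salzmann, D. Betten, T. Grundhöfer, H. Hähl, R. Löwen, M. Stroppel, *Compact Projective Planes*, de Gruyter, Berlin, 1995.
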